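\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf The deceleration parameter in `tilted' universes:\\ exact nonlinear bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Observers moving with their galaxies have been claimed to see accelerated expansion in a decelerating universe. So far the claim has been supported, and disputed, through linear perturbations and local kinematics. We address it in full general relativity, at finite distance and in terms of observables. We assume the strong energy condition, allowing for a cosmological constant, and one slice of uniform expansion. There is no Friedmann background and no restriction on the density contrast, the shear or the Weyl field. We prove that the area distance, averaged over the observers and their skies, cannot exceed that of the empty Friedmann model at the mean value of $1/(1+z)$. The inequality is sharp and holds whatever the velocities of the observers. Those of the sources enter at second order only. Without dark energy, the mean deceleration parameter at distance $d$ is therefore at least $-(v^2/3)(\lambda_H/d)^2$, to leading order in the source speed $v$, where $\lambda_H$ is the Hubble radius. Imitating the concordance Hubble diagram at $z=0.5$ would take speeds of at least $0.45c$. Under additional assumptions, we also obtain the optimal transition scale along a single line of sight.
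\end{abstract}

\section{Introduction}\label{sI}
Galaxies drift relative to the universal expansion, so every Hubble diagram is drawn by a moving observer from the light of moving sources. Cosmological models that keep track of this motion are called ``tilted''. Tsagas, Kadiltzoglou and Asvesta~\cite{TKA} compared the Newtonian and the relativistic treatments of a tilted Einstein-de Sitter universe (see also~\cite{T,ST,TPA}). Their main result is the linear relation
\begin{equation}
\tilde{q}= q+ {1\over9}\left({\lambda_H\over\lambda}\right)^2 {\tilde{\vartheta}\over H}\,,  \label{TKA}
\end{equation}
between the deceleration parameters in the tilted and the Hubble frames. Here $\lambda_H=1/H$, while $\lambda$ is the size of the bulk flow and $\tilde{\vartheta}$ is its divergence. It would follow that contracting flows imitate acceleration out to several hundred Mpc.

Clarkson and Maartens~\cite{CM} have disputed this scenario (see~\cite{T2} for a reply). They show that covariant linear theory reproduces the standard growth of peculiar velocities. They also note that irrotational dust always decelerates, by the Raychaudhuri equation (see also~\cite{HS}). This does not settle what is \emph{observed}. The deceleration parameter read from the Hubble diagram contains terms whose sign is not fixed by any energy condition~\cite{CU,H1,Metal}, and an observer at the centre of a large dust void can indeed see acceleration~\cite{C}.

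The question is then whether \emph{typical} observers can be deceived. In Friedmann models, the strong energy condition keeps distances below those of the Milne universe~\cite{V}. Inhomogeneous models have been studied under weak-field assumptions, or to second perturbative order, and the average corrections were small~\cite{IW,BDetal,KP}. The closest non-perturbative work is that of Heinesen~\cite{H2}. She proved the Milne bound along any ray on which a certain integral of the effective deceleration parameter is non-negative, and stressed that the strong energy condition does not guarantee this. Whether a Copernican universe obeying that condition can show more dimming than Milne's was left open.

Here we show that, on average, it cannot, provided there is one slice of uniform expansion. For a spatially closed universe (of any size) our main result reads
\begin{equation}
\bar{q}\geq -\Omega_{\Lambda}- \left[1-(1-v^2)^{1/3}\right] \bar{y}^2\left({\lambda_H\over\bar{d}}\right)^2\,.  \label{main0}
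\end{equation}
In the above, $\bar{d}$ and $\bar{y}$ are the means of the observed area distance and of $1/(1+z)$, $\bar{q}$ is the deceleration parameter they define, and $v$ bounds the peculiar speed of the sources. Relation (\ref{main0}) is exact. It holds at all distances and for arbitrary observer velocities. The proof joins two known tools, Liouville's theorem for photons~\cite{Eh} and Lorentzian volume comparison~\cite{TG}. Combining an invariant measure on geodesics with H\"older's inequality is also familiar from Riemannian geometry~\cite{Cr}. The resulting distance-redshift inequality is, to our knowledge, new.

We state our assumptions in \S~\ref{sCF}, define the observables in \S~\ref{sPVs} and revisit Eq.~(\ref{TKA}) in \S~\ref{sLR}. The main result is proved in \S~\ref{sMean}. In \S~\ref{sSingle} we turn to individual observers and to the transition scale.

\section{Covariant formalism}\label{sCF}
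\subsection{The Hubble frame}\label{ssHF}
Consider a smooth, globally hyperbolic, 4-dimensional spacetime, and set $c=1$ and $\kappa=8\pi G$. The observers lie on a smooth spacelike Cauchy surface $\Sigma$, whose future unit normal $u_a$ defines the Hubble frame today. We make two assumptions. The volume scalar of $\Sigma$ satisfies
\begin{equation}
\Theta\geq 3H_0>0\,,  \label{A1}
\end{equation}
with $H_0=1/\lambda_H$ constant. Also, on $\Sigma$ and to its past, every unit timelike vector $w^a$ satisfies
\begin{equation}
R_{ab}w^aw^b\geq -\Lambda\,, \hspace{10mm} {\rm with} \hspace{10mm} 0\leq\Omega_{\Lambda}\equiv{\Lambda\over3H_0^2}\leq1\,.  \label{A2}
\end{equation}
By Einstein's equations, (\ref{A2}) is the strong energy condition on the matter, which may be any mixture of fluids with any flux and vorticity. Taking null limits gives $R_{ab}k^ak^b\geq0$ for null $k^a$.

The case of interest is $\Theta=3H_0$, when the Hubble frame expands uniformly. This is a choice of slice and does not make the matter homogeneous. In a spatially closed universe, for example, such a slice exists between any earlier Cauchy surface with $\Theta>3H_0$ and any later one with $\Theta<3H_0$~\cite{G}.

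\subsection{The empty Friedmann model}\label{ssEFM}
Our reference is the empty Friedmann model with the same $H_0$ and $\Lambda$. In terms of the look-back time $\tau$, its scale factor obeys
\begin{equation}
\partial_{\tau}^2b= {\Lambda\over3}\,b\,, \hspace{10mm} b(0)=1\,, \hspace{10mm} \partial_{\tau}b(0)=-H_0\,.  \label{b}
\end{equation}
While $b>0$, we have $\partial_{\tau}b=-h(b)$, where $h(b)=H_0(1-\Omega_{\Lambda}+\Omega_{\Lambda}b^2)^{1/2}$. The area distance at $1+z=1/b$ is
\begin{equation}
d_{\Lambda}(b)= \int_0^{\tau}b\,{\rm d}\tau= \int_b^1{x\,{\rm d}x\over h(x)}\,.  \label{dL}
\end{equation}
This function is decreasing. It is also concave, since $x/h(x)$ is non-decreasing for $\Omega_{\Lambda}\leq1$. Direct integration gives
\begin{equation}
b^2= 1- 2H_0d_{\Lambda}+ \Omega_{\Lambda}H_0^2d_{\Lambda}^2\,, \hspace{10mm} {\rm with} \hspace{10mm} \Omega_{\Lambda}H_0d_{\Lambda}\leq1\,.  \label{poly}
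\end{equation}
For $\Lambda=0$ this is the Milne law, $2H_0d_{\Lambda}=1-(1+z)^{-2}$.

\section{Peculiar velocities}\label{sPVs}
\subsection{Lorentz boost, redshift and distance}\label{ssLB}
The sources lie on \emph{any} smooth spacelike Cauchy surface $S$ in the chronological past of $\Sigma$, with future unit normal $n_a$. Observers and sources have arbitrary 4-velocities $\tilde{u}_a$. We write $\gamma=-\tilde{u}_an^a$ for the Lorentz factor of a source.

A point of $\Sigma$ and a direction in its sky define a ray. We normalise its future-directed tangent so that $-u_ak^a=1$ on $\Sigma$, and we let $s$ be the affine distance to the past. The ray meets $S$ exactly once, at $s=s_*$. Set
\begin{equation}
\mathcal{E}= -\tilde{u}_ak^a\big|_{\Sigma} \hspace{15mm} {\rm and} \hspace{15mm} y^{-1}= -\tilde{u}_ak^a\big|_S\,.  \label{Ey}
\end{equation}

In the Hubble frame, the area distance starts from $d_A=0$ with unit slope and obeys the focusing equation~\cite{SEF}
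\begin{equation}
{{\rm d}^2d_A\over{\rm d}s^2}= -\left(|\hat{\sigma}|^2 +{1\over2}\,R_{ab}k^ak^b\right)d_A\,,  \label{Sachs}
\end{equation}
where $\hat{\sigma}$ is the shear of the beam. Hence $d_A$ is concave and $d_A\leq s$ up to the first caustic. We define $d=\min(d_A,s_*)$ at the source. This is the area distance itself, except possibly for secondary lensed images, whose distances are capped.

Aberration gives ${\rm d}\tilde{\Omega}=\mathcal{E}^{-2}{\rm d}\Omega$ for the solid angle of the tilted observer. The measured distance and redshift are therefore
\begin{equation}
\tilde{d}= \mathcal{E}d\leq \mathcal{E}s_* \hspace{15mm} {\rm and} \hspace{15mm} \tilde{y}\equiv{1\over1+\tilde{z}}= \mathcal{E}y\,.  \label{obs}
\end{equation}
The luminosity distance is $(1+\tilde{z})^2$ times the area distance.

Let the observers fill a compact domain $\mathcal{B}\subset\Sigma$ of volume $V$. For a function $F$ of the ray, we define
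\begin{equation}
\langle F\rangle= {1\over4\pi V}\int_{\mathcal{B}}\int F\,{\rm d}\Omega\,{\rm d}V \hspace{15mm} {\rm and} \hspace{15mm} \bar{F}= \langle\mathcal{E}^{-2}F\rangle\,.  \label{avs}
\end{equation}
In the second average each tilted observer covers their own sky uniformly, so $\langle\mathcal{E}^{-2}\rangle=1$. We abbreviate the barred averages of $\tilde{d}$ and $\tilde{y}$ to $\bar{d}$ and $\bar{y}$. We will also need the compact sets
\begin{equation}
\mathcal{U}= J^-(\mathcal{B})\cap J^+(S)\,, \hspace{8mm} \mathcal{S}= J^-(\mathcal{B})\cap S\,, \hspace{8mm} \mathcal{B}^+= J^+(\mathcal{S})\cap\Sigma\,,
\end{equation}
and the ratio $\chi^3={\rm Vol}(\mathcal{B}^+)/V$. In a closed universe we take $\mathcal{B}=\Sigma$, so that $\chi=1$.

\subsection{The deceleration parameters}\label{ssDPs}
To a single source, and to the whole sample, we assign the finite-distance deceleration parameters
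\begin{equation}
\tilde{q}= {1-\tilde{y}^2-2H_0\tilde{d}\over H_0^2\tilde{d}^2} \hspace{15mm} {\rm and} \hspace{15mm} \bar{q}= {1-\bar{y}^2-2H_0\bar{d}\over H_0^2\bar{d}^2}\,.  \label{qs}
\end{equation}
The same combination, with the affine distance in place of $\tilde{d}$, underlies Theorem~1 of~\cite{H2}. In an untilted Friedmann model, $H_0d_A=z-(3+q)z^2/2+O(z^3)$, so both parameters tend to the usual $q$ as $z\rightarrow0$. At any distance, they are negative exactly when the distance exceeds Milne's at the given redshift.

\section{Linear relations between the two frames}\label{sLR}
We first explain why Eq.~(\ref{TKA}) cannot be our starting point. In \S~6.2 of~\cite{TKA} one finds
\begin{equation}
\tilde{\vartheta}^{\prime}= -2H\tilde{\vartheta}+ {1\over3H}\,\tilde{\rm D}^2\tilde{\vartheta}- {1\over3a^2H}\left(\tilde{\Delta}^{\prime}+\tilde{\mathcal{Z}}\right)\,,  \label{lin}
\end{equation}
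where $\tilde{\Delta}=(a^2/\rho)\tilde{\rm D}^2\tilde{\rho}$ and $\tilde{\mathcal{Z}}=a^2\tilde{\rm D}^2\tilde{\Theta}$. Primes and $\tilde{\rm D}_a$ denote time and space derivatives in the tilted frame. Relation (\ref{TKA}) follows when the last term is dropped.

Take a small peculiar velocity $\tilde{v}_a$ on an exact dust Friedmann model. A homogeneous scalar $f$ has $\tilde{\rm D}_af=\dot{f}\tilde{v}_a$, while $\tilde{\Theta}=3H+\tilde{\vartheta}$. Thus $\tilde{\Delta}=-3a^2H\tilde{\vartheta}$ and $\tilde{\mathcal{Z}}=a^2(3\dot{H}\tilde{\vartheta}+\tilde{\rm D}^2\tilde{\vartheta})$, which give
\begin{equation}
\tilde{\Delta}^{\prime}+\tilde{\mathcal{Z}}= a^2\left(\tilde{\rm D}^2\tilde{\vartheta} -6H^2\tilde{\vartheta} -3H\tilde{\vartheta}^{\prime}\right)\,.
\end{equation}
The discarded term cancels the Laplacian that was kept, and (\ref{lin}) reduces to an identity. This agrees with the criticism of~\cite{CM}. The rest of the paper makes no use of perturbation theory.

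\section{Nonlinear effects on $\bar{q}$}\label{sMean}
\subsection{The role of Liouville's theorem}\label{ssLT}
Future null vectors $K^a$ carry the frame-independent measure $\pi=E\,{\rm d}E\,{\rm d}\Omega$. By Liouville's theorem~\cite{Eh}, the geodesic flow preserves $\pi\,{\rm d}V_4$, where ${\rm d}V_4$ is the spacetime volume element. Consequently, the flux measure $(-K^an_a)\,\pi\,{\rm d}V$ is the same on all Cauchy surfaces, and $\pi\,{\rm d}V_4$ is the flux measure times the affine length element.

Write $K^a=E_0k^a$, where $E_0$ is the Hubble-frame energy on $\Sigma$. On $\Sigma$ the flux measure is $E_0^2\,{\rm d}E_0\,{\rm d}\Omega\,{\rm d}V$, and the affine element of $K^a$ is ${\rm d}s/E_0$. Fix $\phi\geq0$ with $\int\phi(E)\,{\rm d}E/E=1$.

Let $f\geq0$ vanish outside $\mathcal{U}$, let $w^a$ be any measurable future unit timelike field and put $Z=-w_ak^a$. We integrate $f\phi(E_0)(w_aK^a)^{-2}$ against $\pi\,{\rm d}V_4$ in two ways. At a fixed event and direction, $E_0$ is proportional to $E=-w_aK^a$, so working in the $w^a$-frame gives $4\pi\int f\,{\rm d}V_4$. Working from $\Sigma$ gives $\int\!\int\!\int fZ^{-2}\,{\rm d}s\,{\rm d}\Omega\,{\rm d}V$. Keeping only the rays that reach $\mathcal{B}$, we obtain
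\begin{equation}
\left\langle\int_0^{s_*}fZ^{-2}\,{\rm d}s\right\rangle\leq {1\over V}\int_{\mathcal{U}}f\,{\rm d}V_4\,.  \label{L1}
\end{equation}

Next let $f\geq0$ be supported on $\mathcal{S}$. We integrate $f\gamma^{-1}\phi(E_0)E^{-3}$ against the flux measure, where $E=E_0/y$ is now the energy in the frame of the source. On $\Sigma$ this gives $\int\!\int f\gamma^{-1}y^3\,{\rm d}\Omega\,{\rm d}V$. On $S$, and in the source's frame, $-K^an_a$ is $\gamma E$ plus a dipole. The dipole integrates to zero, leaving $4\pi\int f\,{\rm d}V$. Therefore,
\begin{equation}
\left\langle f\gamma^{-1}y^3\right\rangle\leq {1\over V}\int_{\mathcal{S}}f\,{\rm d}V\,.  \label{L2}
\end{equation}
Both (\ref{L1}) and (\ref{L2}) are equalities when $\mathcal{B}=\Sigma$, and neither is affected by caustics.

\subsection{The role of the Raychaudhuri equation}\label{ssRE}
Let $\tau(x)$ be the greatest proper time from the event $x$ to $\Sigma$. We use the following facts, valid for a smooth spacelike Cauchy surface (\cite{TG}, Theorems 2.5, 2.6 and Proposition 2.7, with time reversed). Every $x$ in the past of $\Sigma$ lies on a geodesic normal to $\Sigma$ that has length $\tau(x)$ and no focal point before $x$. The cut locus, where these geodesics stop maximising, is closed and has zero 4-volume. Away from it, $\tau$ is smooth and $w_a=\nabla_a\tau$ is the future unit tangent of the geodesics. The field $w_a$ is only auxiliary, and no matter need follow it.

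Let $J(p,\tau)$ be the volume element carried along the past-directed normal geodesic from $p\in\Sigma$, with $J(p,0)=1$. The normal congruence is irrotational, so Raychaudhuri's equation and (\ref{A2}) give
\begin{equation}
\partial_{\tau}^2J^{1/3}= -{1\over3}\left(R_{ab}w^aw^b+\sigma_{ab}\sigma^{ab}\right)J^{1/3}\leq {\Lambda\over3}\,J^{1/3}\,.
\end{equation}
The Wronskian $b\,\partial_{\tau}J^{1/3}-J^{1/3}\partial_{\tau}b$ is then non-increasing, and by (\ref{A1}) it starts at a non-positive value. Hence $J/b^3$ is non-increasing up to the first focal point. In particular, no normal geodesic maximises beyond a zero of $b$. Since $\tau$ increases strictly along past-directed timelike curves, it never attains such a zero. We may thus regard $b=b(\tau(x))\in(0,1]$ as a function on the past of $\Sigma$.

For a constant $\mu\geq0$, define
\begin{equation}
m= \max_{0\leq x\leq1}\left[d_{\Lambda}(x)+\mu x\right] \hspace{12mm} {\rm and} \hspace{12mm} C(b)= m-d_{\Lambda}(b)\,.  \label{mC}
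\end{equation}
Then $C(b)\geq\mu b\geq0$, $C(1)=m$ and $\partial_{\tau}C=-b$. Follow the geodesic from $p$ until it meets either $S$ or the cut locus, at $\tau=\tau_e(p)$. Integrating by parts and using the monotonicity of $J/b^3$, we find
\begin{equation}
\int_0^{\tau_e}b^{-2}J\,{\rm d}\tau= -\int_0^{\tau_e}{J\over b^3}\,\partial_{\tau}C\,{\rm d}\tau\leq m- {CJ\over b^3}\bigg|_{\tau_e}\,.  \label{parts}
\end{equation}

The segments with $p\in\mathcal{B}^+$ cover $\mathcal{U}$, and their volume element is $J\,{\rm d}\tau\,{\rm d}V$. The endpoints of those that reach $S$ cover $\mathcal{S}$. The map from $p$ to the crossing point on $S$ is smooth, with Jacobian $J/|w_an^a|\leq J$. We integrate (\ref{parts}) over $\mathcal{B}^+$, dropping the last (non-positive) term for the segments that do not reach $S$. The area formula then gives
\begin{equation}
\int_{\mathcal{U}}b^{-2}\,{\rm d}V_4+ \int_{\mathcal{S}}Cb^{-3}\,{\rm d}V\leq m\chi^3V\,.  \label{vol}
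\end{equation}

\subsection{An exact distance-redshift inequality}\label{ssEDRI}
Applying (\ref{L1}) to the indicator function of the cut locus shows that almost every ray spends zero affine length there. Elsewhere on the ray, ${\rm d}\tau/{\rm d}s=Z$. Now $d_{\Lambda}(b)$ is non-decreasing along the ray, and the integral of the derivative of a monotonic function never exceeds its total increase. Therefore,
\begin{equation}
\int_0^{s_*}bZ\,{\rm d}s\leq d_{\Lambda}(b_*)= m-C_*\,,  \label{ray}
\end{equation}
where an asterisk denotes the value at the source.

Put $\hat{y}=\gamma^{-1/3}y$ and $X=s_*+\mu\hat{y}$. Since $\mu\leq C_*/b_*$, we have
\begin{equation}
X\leq \int_0^{s_*}(bZ)^{2/3}\left[(bZ)^{-2}\right]^{1/3}{\rm d}s+ C_*^{2/3}\left[C_*b_*^{-3}\hat{y}^3\right]^{1/3}\,.
\end{equation}
We apply H\"older's inequality, with exponents $3/2$ and $3$, to the integral and the end term together. By (\ref{ray}), the first factor is at most $m^{2/3}$, which leaves
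\begin{equation}
X^3\leq m^2\left[\int_0^{s_*}b^{-2}Z^{-2}\,{\rm d}s+ C_*b_*^{-3}\gamma^{-1}y^3\right]\,.
\end{equation}
On averaging, Eqs.~(\ref{L1}) and (\ref{L2}) remove all reference to the redshift from the right-hand side. They bound the mean of the bracket by $1/V$ times the left-hand side of (\ref{vol}). Consequently, for every $\mu\geq0$,
\begin{equation}
\left\langle\left(s_*+\mu\gamma^{-1/3}y\right)^3\right\rangle^{1/3}\leq \chi\max_{0\leq x\leq1}\left[d_{\Lambda}(x)+\mu x\right]\,.  \label{master}
\end{equation}

\subsection{Relative-motion effects on $\bar{q}$}\label{ssRME}
Let $\alpha$ be the barred average of $\gamma^{-1/3}\tilde{y}$. From (\ref{obs}), (\ref{avs}) and the Cauchy-Schwarz inequality,
\begin{equation}
\bar{d}+\mu\alpha\leq \langle\mathcal{E}^{-1}X\rangle\leq \langle\mathcal{E}^{-2}\rangle^{1/2}\langle X^2\rangle^{1/2}\leq \langle X^3\rangle^{1/3}\leq \chi m\,.  \label{tilt}
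\end{equation}
The velocities of the observers have dropped out, because $\langle\mathcal{E}^{-2}\rangle=1$.

By concavity, choosing $\mu=x/h(x)$ places the maximum in (\ref{mC}) at $x$. The choice $x=1$ gives $\alpha+H_0\bar{d}\leq\chi$, so that $0<\alpha/\chi\leq1$. We may then choose $x=\alpha/\chi$, in which case (\ref{tilt}) becomes
\begin{equation}
\bar{d}\leq \chi\,d_{\Lambda}(\alpha/\chi)\,.  \label{mainchi}
\end{equation}
This holds for every compact domain of observers, in closed and open universes alike. In an open universe, $\chi\rightarrow1$ along any sequence of domains whose boundary layer $\mathcal{B}^+\setminus\mathcal{B}$ becomes negligible. In a closed universe, with $\mathcal{B}=\Sigma$, we arrive at
\begin{equation}
\boxed{\;\bar{d}\leq d_{\Lambda}(\alpha)\,, \hspace{10mm} {\rm where} \hspace{10mm} \alpha=\overline{\gamma^{-1/3}(1+\tilde{z})^{-1}}\,.\;}  \label{main}
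\end{equation}
\emph{Under (\ref{A1}) and (\ref{A2}) alone, for any source surface and any velocities, the mean observed distance is at most that of the empty Friedmann model with scale factor $\alpha$.}

Suppose that the sources move no faster than $v$ relative to $S$, so that $\alpha\geq(1-v^2)^{1/6}\bar{y}$. The polynomial in (\ref{poly}) is decreasing over the relevant range. Hence (\ref{main}) gives
\begin{equation}
(1-v^2)^{1/3}\bar{y}^2\leq 1- 2H_0\bar{d}+ \Omega_{\Lambda}H_0^2\bar{d}^2\,,  \label{main2}
\end{equation}
which by (\ref{qs}) is the announced relation (\ref{main0}). For sources at rest on $S$, it reduces to $\bar{q}\geq-\Omega_{\Lambda}$ at all distances.

\subsection{Optimality}\label{ssO}
Equality holds in (\ref{main}) for the closed quotients of the empty model of \S~\ref{ssEFM}, with homogeneous $\Sigma$ and $S$ and with no tilt. The function $d_{\Lambda}$ therefore cannot be lowered at any redshift.

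A correction of order $v^2$ is also unavoidable. Take flat de Sitter space on a torus, with conformal time $\eta$ and untilted observers. Let $S$ be the corrugated surface $\eta=\eta_1+\varepsilon g(x^1/\varepsilon)$, where $g$ is periodic with small slope $g^{\prime}$. Its normal moves at velocity $g^{\prime}$ along $x^1$. Give the sources the velocity $U=-g^{\prime}/2$, so that their speed relative to $S$ is $v_s=3|U|$ to leading order. Rays with direction cosine $\xi$ cross $S$ with weight $1-g^{\prime}\xi$. As $\varepsilon\rightarrow0$, we have $\bar{d}\rightarrow d_{\Lambda}(b_1)$, with $b_1=b(\eta_1)$, while $\bar{y}/b_1$ tends to the spatial mean of
\begin{equation}
{1\over2}\int_{-1}^1{(1+2U\xi)\sqrt{1-U^2}\over1-U\xi}\,{\rm d}\xi= 1+{1\over18}\,v_s^2+O(v_s^4)\,.
\end{equation}
Our bound allows $1+v^2/6+O(v^4)$. Its order in $v$ is thus optimal, though we make no such claim for the coefficient.

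\section{Nonlinear effects on $\tilde{q}$}\label{sSingle}
\subsection{A single line of sight}\label{ssSLS}
The void models~\cite{C} show that an individual observer can be constrained only under further assumptions. Set $\Lambda=0$. Suppose that $\Sigma=S_{t_0}$ belongs to a foliation by compact Cauchy surfaces $S_t$, each with uniform expansion $\Theta=3H(t)$, where $H(t_0)=H_0$. Let $\langle\,\cdot\,\rangle_t$ be the volume average on $S_t$, and choose $t$ so that the lapse obeys $\langle N\rangle_t=1$. Then $a=[{\rm Vol}(S_t)/V]^{1/3}$ satisfies $\dot{a}=Ha$.

Multiplying Raychaudhuri's equation for the normals by $N$ gives
\begin{equation}
3\dot{H}= {\rm D}^2N- N\left(3H^2+\sigma_{ab}\sigma^{ab}+R_{ab}n^an^b\right)\,.
\end{equation}
The Laplacian averages to zero, so that
\begin{equation}
{\ddot{a}\over a}\leq -{1\over3}\left\langle NR_{ab}n^an^b\right\rangle_t\leq -q_0H_0^2\,.  \label{dda}
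\end{equation}
The monotonicity of $\dot{a}$ in such foliations is well known~\cite{FM}. Here $q_0\geq0$ is any constant for which the second inequality holds on all the slices, and $q_0=0$ is always allowed.

For dust, $R_{ab}n^an^b=\kappa\rho(\gamma^2-1/2)\geq\kappa\rho\gamma/2$ and the mass $M=\int\rho\gamma\,{\rm d}V$ is conserved. Also $a\leq1$ in the past. If $N\geq e^{-\epsilon}$ on the matter, we may therefore take $q_0=e^{-\epsilon}\Omega_m/2$, where $\Omega_m=\kappa M/(3H_0^2V)$.

Introduce $\ell=\int_t^{t_0}a\,{\rm d}t$. Then ${\rm d}(a^2)/{\rm d}\ell=-2\dot{a}$ and ${\rm d}^2(a^2)/{\rm d}\ell^2=2\ddot{a}/a$. Integrating (\ref{dda}) twice gives
\begin{equation}
a^2+ 2H_0\ell+ q_0H_0^2\ell^2\leq 1\,.  \label{aell}
\end{equation}

Now consider one ray, and let $y_t=-1/(n_ak^a)$ on $S_t$. According to (\ref{L2}), $a^3$ is the mean of $y_t^3$ over all rays. We assume that the lapse and the redshift along our ray stay near their typical values, namely that
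\begin{equation}
|\ln N|\leq\epsilon \hspace{15mm} {\rm and} \hspace{15mm} |\ln(y_t/a)|\leq\epsilon\,.  \label{A3}
\end{equation}
No derivatives are restricted and $\epsilon$ need not be small. Since ${\rm d}s=Ny_t|{\rm d}t|$, we have $|\ln(s/\ell)|\leq2\epsilon$.

Let $\beta_o$ and $\beta_s$ be the hyperbolic tilt angles of the observer and the source, and set $\nu=\beta_o+\beta_s+\epsilon$. Doppler factors lie between $e^{-\beta}$ and $e^{\beta}$. Thus $\tilde{d}\leq e^{2\nu}\ell$ and $|\ln(\tilde{y}/a)|\leq\nu$. Substituting into (\ref{aell}), we obtain
\begin{equation}
\tilde{q}\geq e^{-2\nu}q_0- \left(e^{2\nu}-1\right)\left({\lambda_H\over\tilde{d}}\right)^2\,.  \label{single}
\end{equation}

There is also a version that needs no knowledge of $H_0$. Since $a^2$ is concave in $\ell$, the ratio $\ell/(1-a^2)$ does not increase with distance. By (\ref{Sachs}), neither does $d_A/s$. A nearer source (1) and a farther one (2) on the same caustic-free ray therefore satisfy
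\begin{equation}
{\tilde{d}_2\over\tilde{d}_1}\leq e^{4\epsilon}\, {1-e^{-2\nu_2}\tilde{y}_2^2\over1-e^{2\nu_1}\tilde{y}_1^2}\,,  \label{ratio}
\end{equation}
whenever the denominator is positive.

\subsection{Estimating the transition scale}\label{ssETS}
For $q_0>0$, relation (\ref{single}) confines negative values of $\tilde{q}$ to distances below
\begin{equation}
\lambda_T= e^{\nu}\sqrt{{e^{2\nu}-1\over q_0}}\;\lambda_H\simeq \sqrt{{2\nu\over q_0}}\;\lambda_H\,.  \label{lT}
\end{equation}
This is optimal as $\nu\rightarrow0$. In an exact dust Friedmann model ($\epsilon=0$), let the observer and the source move towards each other. Then $\tilde{y}=e^{\nu}a$ and $\tilde{d}=e^{\beta_o}d_A$. For $H_0\tilde{d}$ of order $\sqrt{\nu}$, definition (\ref{qs}) gives $\tilde{q}=q_0-2\nu(\lambda_H/\tilde{d})^2+O(\sqrt{\nu})$. This is the ordinary Doppler distortion of the Hubble diagram~\cite{HG}. What (\ref{single}) adds is that, given (\ref{A3}), nonlinear gravity cannot increase it.

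For illustration, take $H_0=70$~km/sec/Mpc and $q_0\simeq1/2$. Speeds of 600~km/sec at both ends, with $\epsilon=10^{-4}$, give $\lambda_T\simeq550$~Mpc. The mean is far more restricted. When $\Lambda=0$ and $v\ll1$, relation (\ref{main0}) allows $\bar{q}\leq-q_*<0$ only if
\begin{equation}
\bar{d}\lesssim {v\over\sqrt{3q_*}}\;\lambda_H\,.
\end{equation}
For $v=1000$~km/sec and $q_*=1/2$, this is about 12~Mpc.

Finally, the flat concordance model with $\Omega_m=0.3$ has $H_0d_A\simeq0.294$ at $z=0.5$, for which (\ref{qs}) gives $-0.375$. Suppose that a closed universe, with $\Theta=3H_0$ on $\Sigma$, reproduces these values in the mean. If its sources are slow, (\ref{main2}) demands $\Omega_{\Lambda}\geq0.37$. If $\Lambda=0$, it demands $(1-v^2)^{1/3}\leq0.928$, that is $v\gtrsim0.45$. Along a single line of sight, (\ref{single}) requires $\nu\gtrsim0.016$ for $q_0=0$ and $\nu\gtrsim0.035$ for $q_0=1/2$. The latter corresponds to a combined speed of about $10^4$~km/sec.

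\section{Discussion}\label{sD}
Energy conditions do not fix the sign of the deceleration parameter seen along a given ray. We have found that they do fix it on average. Liouville's theorem turns averages over rays into volumes, and attractive gravity limits the volume available in the past of an expanding slice. The energy flux of the bulk flows, their vorticity and the alignment of the rays with the shear are all included, since nothing was linearised. For universes with a slice of uniform expansion, this answers the question of~\cite{H2} in the negative, in the mean. With $\Lambda>0$, the same inequality gives a lower bound on the cosmological constant that does not assume a Friedmann geometry.

The scope of these results should be kept in mind. The average in (\ref{main}) is weighted by volume and solid angle, rather than by galaxy number, and secondary images are treated as in \S~\ref{ssLB}. It is taken over a source surface, which may be chosen freely, and not over a bin of observed redshift. The constant $H_0$ is the expansion rate of $\Sigma$, so a comparison with data must either measure that rate or use (\ref{ratio}). Also, the mean does not exclude special observers, such as those at the centre of a large void. It shows that their excess dimming must be compensated elsewhere on $\Sigma$. We have made no claim about what the supernova data favour.

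As for the bulk-flow scenario of~\cite{TKA}, relative motion can indeed turn $\tilde{q}$ negative out to several hundred Mpc along individual lines of sight, and it can produce a dipole. Where (\ref{A3}) holds with small $\epsilon$, however, the effect is no larger than the Doppler one and it ends at $\lambda_T$. In the mean, the first-order effect disappears altogether. If typical observers see the concordance Hubble diagram at $z\simeq0.5$, then neither slow peculiar motions nor nonlinear structure can account for it while (\ref{A1}) and the strong energy condition hold with $\Lambda=0$.

\end{document}
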